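\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\as}{\alpha_s}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lef}{\lambda_{\mathrm{eff}}}
\begin{document}

\begin{center}
{\Large\bf Collinear Logarithms beyond Order {\boldmath $\alpha\as^3$}\\[1mm]
in Dijet Production at Low {\boldmath $Q^2$} at HERA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent
QCD calculations of order $\alpha\as^3$ lie below the H1 dijet data at low photon virtuality and $x_\gamma\le0.75$. It has been suggested that the collinear logarithms resummed in the resolved virtual photon supply the missing cross section. We give the leading logarithms of order $\alpha\as^4$ in closed form and bound from above the sum of the leading logarithms of all orders beyond $\alpha\as^3$. For $0.35\le x_\gamma\le0.75$ and the scales of the measurement, this sum is proved to be negative for both photon polarizations, any jet cuts and any non-negative parton distributions of the proton. In two of the three H1 bins concerned, the leading logarithms therefore lower the prediction. Explicit upper limits are obtained in the third.
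\end{abstract}

\section{Introduction}

The H1 measurement of dijet cross sections at low photon virtuality $Q^2$ \cite{H1} exceeds the QCD predictions of order $\alpha\as^2$ when the fraction $x\equiv x_\gamma$ of the photon momentum carried by the jets is below 0.75. Ch\'yla, Cvach, Sedl\'ak and Ta\v{s}evsk\'y \cite{CCST} added the order $\alpha\as^3$ with the 3-jet mode of NLOJET++ \cite{NT}. This reduces the excess significantly but does not remove it. They asked how important the all order resummation of $\ln(E_T^2/Q^2)$ into the parton distribution functions (PDF) of the photon is. They expected a resummed calculation to lie above theirs, and suggested that the resolved photon may account for what remains. The slicing parameter dependence of JETVIP \cite{JETVIP} prevented a test.

To our knowledge $\alpha\as^3$ is still the highest order available in this region. The NNLO dijet calculation \cite{NNLO} is of the same order, and its two-loop part contributes only at $x=1$. The PDF of the virtual photon are well studied \cite{UW,Chyla,Fontannaz}, and their spin average is known to NNLO \cite{USU}. In \cite{CT,GRS} they were compared numerically with the pure QED distributions, and Ref.~\cite{GRS} found that QCD effects dominate only for $x\lesssim0.3$. Such comparisons do not answer the question of \cite{CCST}, because the first QCD correction to the PDF is already contained in NLOJET++. What matters is the remainder after that correction is subtracted. The closest precedent we know is Ref.~\cite{GG}, where the analogous remainder of the quark-to-photon fragmentation function was found numerically to be small at LEP. In this paper the remainder of the dijet cross section is bounded analytically, with full quark--gluon mixing.

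We use standard collinear factorization at leading power in $Q^2/M^2$, with a common renormalization and factorization scale $M\simeq E_T$. The PDF of a transverse ($T$) or longitudinal ($L$) photon are written in terms of valence, sea and gluon components $D=(D_V,D_S,D_G)$:
\begin{equation}
D_{q_i/\gamma^*}=D_{\bar q_i/\gamma^*}=\frac{3\alpha}{2\pi}\left(e_i^2D_V+\langle e^2\rangle D_S\right),\qquad
D_{G/\gamma^*}=\NN D_G,\qquad \NN=\frac{3\alpha}{\pi}\sum_ie_i^2 .
\end{equation}
The polarization label is omitted in formulae valid for both. The $\gamma^*p$ cross section is
\begin{equation}
\sigma=\sigma^{\rm dir}+\NN\int\dd x\;\big(W+W^{(1)}+\dots\big)\cdot D .
\label{fact}
\end{equation}
Here $W=(W_V,W_S,W_G)$ consists of the Born parton cross sections, of order $\as^2$, folded with the proton PDF and the jet cuts, and $W^{(1)}$ is its NLO correction. Only $D$ depends on $Q^2$. The $ep$ cross section is the sum of $\sigma_T$ and $\sigma_L$ weighted with positive fluxes. If $M$ depends on $E_T$, all formulae are understood at fixed $E_T$.

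Let $\sigma^{(3)}$ be the fixed order result through $\alpha\as^3$, and $D^{[n]}$ the expansion of $D$ through $\as^n(M)$. Subtracting the common terms, as is done one order lower in \cite{JETVIP,Fontannaz}, gives
\begin{equation}
\sigma^{\rm matched}=\sigma^{(3)}+\NN\int\dd x\;W\cdot\big(D-D^{[1]}\big)
+\NN\int\dd x\;W^{(1)}\cdot\big(D-D^{[0]}\big).
\label{match}
\end{equation}
Both integrals start at order $\alpha\as^4$. With $\LL=\ln(M^2/Q^2)$, the leading logarithms are $\alpha\as^n\LL^{n-1}$ in $\sigma_T$ and $\alpha\as^n\LL^{n-2}$ in $\sigma_L$. Since $W^{(1)}$ brings a power of $\as$ without a logarithm, those with $n\ge4$ all come from the first integral, evaluated with the leading logarithmic PDF. We call this quantity $\Delta$.

To write it out, define
\begin{equation}
s=\frac{\as(M)}{2\pi}\,\LL,\qquad t=-\frac1b\ln(1-bs),\qquad w=t-s,\qquad b=\frac{11}{2}-\frac{n_f}{3},
\end{equation}
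and $k_T=x^2+(1-x)^2$, $k_L=4x(1-x)$. Let $F=(V,S,G)$ solve the leading order evolution equations
\begin{equation}
\dot V=P_{qq}\otimes V,\qquad
\dot S=P_{qq}\otimes S+n_fk_T\otimes G,\qquad
\dot G=P_{GG}\otimes G+P_{Gq}\otimes(V+S),
\label{evol}
\end{equation}
where a dot means $\dd/\dd t$ and $F=(k,0,0)$ at $t=0$. The leading logarithmic PDF \cite{UW,Chyla} are
\begin{equation}
D_T=\frac{\LL}{s}\int_0^s\dd s'\,F_T\big(t(s')\big),\qquad D_L=F_L\big(t(s)\big).
\label{pdf}
\end{equation}
We split off the part of $F$ that is already present in $\sigma^{(3)}$:
\begin{equation}
F=(k,0,0)+s\,(\phi,0,h)+R,\qquad \phi=P_{qq}\otimes k,\qquad h=P_{Gq}\otimes k .
\label{split}
\end{equation}
With $\ell=\ln x$, $\Lambda=\ln[(1-x)/x]$ and $C_F=4/3$,
\begin{align}
\phi_T&=C_F\big[2k_T\Lambda+(1-2x)\ell+2x-\tfrac12\big],&
h_T&=C_F\big[\tfrac{4}{3x}+1-x-\tfrac43x^2+2(1+x)\ell\big],\nonumber\\
\phi_L&=C_F\big[2k_L\Lambda+4x\ell+2-2x\big],&
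h_L&=C_F\big[\tfrac{4}{3x}-4+\tfrac83x^2-4x\ell\big].
\label{first}
\end{align}
Inserting $R$ for $F$ in (\ref{pdf}) and folding with $\NN W$ gives $\Delta$. The first two terms of (\ref{split}) give in the same way the leading logarithmic part of $\sigma^{(3)}$, which we call $\bar\sigma$. Two questions then arise:
\begin{itemize}
\item what is the sign of $\Delta$,
\item where $\Delta$ is positive, how large can $\Delta/\bar\sigma$ be?
\end{itemize}

\section{Kinematic Region}

The data of \cite{H1} cover $2<Q^2<80$~GeV$^2$ and $0.1<y<0.85$. The two leading jets have $E^*_{T1}>7$~GeV, $E^*_{T2}>5$~GeV and $-2.5<\eta^*<0$. Below $x=0.75$ there are three bins, with edges 0.12, 0.35, 0.55 and 0.75. For the Born kinematics entering $W$, the measured $x_\gamma^{\rm jets}$ equals $x$. The only property of the cuts that we use is that they do not distinguish the flavours of the jets.

As in the fixed order calculations of \cite{H1} we take $n_f=5$ massless flavours, so that $b=23/6$. We consider two ranges of scales, both with $Q^2<M^2$:
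\begin{align}
s&\le0.160, &&\text{which implies } t\le t_0=0.25,\label{rangeA}\\
s&\le0.114, &&\text{which implies } t\le t_0=0.15.\label{rangeB}
\end{align}
At $Q^2=2$~GeV$^2$ one has $s\simeq0.150$ for $M=60$~GeV ($\as\simeq0.126$) and $s\simeq0.112$ for $M=10$~GeV ($\as\simeq0.18$). Larger $Q^2$ or smaller $M$ gives smaller $s$. Thus (\ref{rangeA}) covers the measurement up to $E_T=60$~GeV, and (\ref{rangeB}) covers $E_T\le10$~GeV.

\section{Results}

For any non-negative proton PDF the following statements hold.

\medskip\noindent
{\bf (A)} {\it In the range (\ref{rangeA}), $W\cdot R\le0$ at every $0.35\le x\le0.75$ for both polarizations, with strict inequality if $W\ne0$. Hence $\Delta_T<0$ and $\Delta_L<0$ in any non-empty bin within this interval.}

\medskip\noindent
{\bf (B)} {\it In the range (\ref{rangeB}), for any bin within the stated interval,}
\begin{equation}
\begin{array}{lll}
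0.20\le x\le0.75:\quad&\Delta_T\le0.075\,\bar\sigma_T,\quad&\Delta_L\le0.136\,\bar\sigma_L,\\
0.12\le x\le0.75:&\Delta_T\le0.171\,\bar\sigma_T,&\Delta_L\le0.344\,\bar\sigma_L .
\end{array}
\label{B}
\end{equation}

We first look at the order $\alpha\as^4$. For the proof to all orders we then eliminate the proton PDF, bound the gluon and the sea, and bound the valence quarks. All numbers below are values of the closed expressions given in the text and in the Appendix.

\paragraph{The order \boldmath $\alpha\as^4$.}
Define the local rates of evolution of $h$,
\begin{equation}
\lambda_q=\frac{P_{qq}\otimes h}{h},\qquad\lambda_G=\frac{P_{GG}\otimes h}{h},\qquad
\mu=\frac{n_fk_T\otimes h}{h},\qquad\nu=\frac{P_{Gq}\otimes h}{h}.
\label{rates}
\end{equation}
Convolutions commute and $t=s+bs^2/2+\dots$, so (\ref{evol}) gives $R=\frac12s^2F_2+O(s^3)$ with
\begin{equation}
F_2=\big(P_{qq}\otimes\phi+b\phi,\;\;\mu h,\;\;(\lambda_q+\lambda_G+b)h\big).
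\label{F2}
\end{equation}
The leading logarithms of order $\alpha\as^4$ are $\NN\int\dd x\,W\cdot F_2$ times $\LL s^2/6$ for $T$, and times $s^2/2$ for $L$. The closed forms in the Appendix give
\begin{equation}
\begin{array}{lll}
x=0.20:\quad&F_{2,T}=(2.63,\;8.48,\;5.96),\quad&F_{2,L}=(5.53,\;9.13,\;2.83),\\
x=0.35:&F_{2,T}=(0.44,\;2.81,\;-2.90),\quad&F_{2,L}=(-5.05,\;2.69,\;-6.57).
\end{array}
\end{equation}
The first line shows that (A) cannot be extended down to $x=0.2$. The second shows that it does not hold for each parton separately: the loss of gluons has to outweigh the gain of quarks.

\paragraph{Elimination of the proton PDF.}
The approximation $W_G\simeq\frac94W_{V,S}$ of \cite{CM} can be replaced by inequalities. Let $p=\hat t\hat u/\hat s^2\in(0,\frac14]$ and $r=1-3p+p^2\ge\frac5{16}$. Take the squared Born matrix elements \cite{CKR}, sum over final states and over $\hat t\leftrightarrow\hat u$ (with a factor $\frac12$ for identical partons), and multiply by $p^2$. For $n_f=5$ this gives
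\begin{align}
\MM_{qq'}=\MM_{q\bar q'}&=\tfrac89r,&
\tfrac12(\MM_{qq}+\MM_{q\bar q})&=\tfrac89r+\epsilon,\nonumber\\
\MM_{qG}&=2r+\tfrac49p(1+p),&
\MM_{GG}&=\tfrac94\MM_{qG}+\tfrac23p+\tfrac{11}{12}p^2+3p^3,
\end{align}
where $\epsilon=\frac{16}{27}p(1-2p)+\frac49p^2(1-4p)$ satisfies $0\le\epsilon\le\frac{16}{27}p$.

For a gluon from the proton, $V$ and $S$ have the weight $\MM_{qG}$ and $G$ has $\MM_{GG}$. Here $0\le\MM_{GG}-\frac94\MM_{qG}\le\frac{13}{48}<\frac12\MM_{qG}$.

For a quark or antiquark $j$ from the proton, $G$ has the weight $\MM_{qG}$, $S$ has $\frac89r+\frac15\epsilon$, and $V$ has $\frac89r+\epsilon\,e_j^2/\sum e_i^2$, with $e_j^2/\sum e_i^2\le\frac4{11}$. Now
\begin{gather*}
\MM_{qG}-\tfrac94\big(\tfrac89r+\tfrac15\epsilon\big)\ge\big(\tfrac49-\tfrac4{15}\big)p>0,\qquad
\tfrac{11}4\cdot\tfrac89r-\MM_{qG}=\tfrac49(1-4p)\ge0,\\
\MM_{qG}-2.24\big(\tfrac89r+\tfrac4{11}\epsilon\big)\ge0.0027-0.039p+0.44p^2>0 .
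\end{gather*}
Folding with non-negative PDF and cuts preserves these inequalities. Therefore
\begin{equation}
W_S\le\tfrac49W_G,\qquad 2.24\,W_V\le W_G\le\tfrac{11}{4}W_V .
\label{weights}
\end{equation}

\paragraph{A comparison principle.}
Leading order evolution preserves positivity, because the kernels are non-negative for $z<1$ and their virtual terms are diagonal (see e.g.\ \cite{DK}). Moreover, the solution at $x$ depends only on momentum fractions above $x$. Let $\dot X=P\otimes X+J$, where $P$ is $P_{qq}$ or the singlet matrix, and let $Y$ have the same initial value as $X$. Then
\begin{equation}
Y-X=\int_0^t\dd t'\,e^{(t-t')P}\otimes\big(\dot Y-P\otimes Y-J\big).
\label{duhamel}
\end{equation}
Hence $X\le Y$ on $[x_0,1)$ whenever $\dot Y\ge P\otimes Y+J$ there.

Call a function $f\ge0$, taken to vanish for $x>1$, log-concave if $\ln f$ is concave in $\ln x$. For such a function $f(x/z)/f(x)$ does not increase with $x$ at fixed $z<1$. Regulate a kernel $P$ by a cut on $1-z$. Then $(P\otimes f)/f$ is an integral of this ratio with a non-negative weight, plus a term independent of $x$. It follows that $(P\otimes f)/f$ does not increase with $x$, so that a bound at one point $x_0$ holds on all of $[x_0,1)$. In particular, by (\ref{duhamel}),
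\begin{equation}
(P_{qq}\otimes f)(x_0)\le\lambda f(x_0),\quad f(x_0)>0\qquad\Longrightarrow\qquad e^{tP_{qq}}\otimes f\le e^{\lambda t}f\quad\text{on }[x_0,1).
\label{scalar}
\end{equation}

Both $h_T$ and $h_L$ are log-concave. Put $\xi=-\ln x$ and note that a power of $x$ does not affect this property. For $T$ take
\[
f=\frac{h_T}{C_F\sqrt x}=\tfrac83\sinh\tfrac{3\xi}2+2\sinh\tfrac\xi2-4\xi\cosh\tfrac\xi2 .
\]
With primes denoting $\dd/\dd\xi$,
\begin{align*}
f'^2-ff''&=17-4\xi^2-\tfrac83\cosh\xi-\tfrac{40}3\cosh2\xi+\tfrac{64}3\xi\sinh\xi+\tfrac{16}3\xi\sinh2\xi\\
&=1+\frac83\sum_{n\ge2}\big[(2n-5)4^n+16n-1\big]\frac{\xi^{2n}}{(2n)!}>0,
\end{align*}
since every coefficient is positive. For $L$ take $f=h_L/(4C_Fx)$. Then $f(0)=0$, $f'=\frac13(e^\xi-1)(4\cosh\xi-1)$ and
\[
(\ln f')''=-\frac{24(\cosh\xi-1)^2+9}{2(\cosh\xi-1)(4\cosh\xi-1)^2}<0 .
\]
Thus $f/f'=\int_0^\xi\dd\xi'\,f'(\xi-\xi')/f'(\xi)$ increases with $\xi$, which means that $\ln f$ is concave.

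We also note that $xh=C_F\int_x^1\dd x'\,[1+(1-x/x')^2]\,k(x')$ decreases with $x$, and so does $h$.

\paragraph{Gluon and sea to all orders.}
From now on let $\lambda_q,\lambda_G,\mu,\nu$ be constants not smaller than the rates (\ref{rates}) at $x_0$. By log-concavity they bound the rates on $[x_0,1)$. In (\ref{evol}) the pair $(S,G)$ starts from zero and is driven by the source
$P_{Gq}\otimes V=e^{tP_{qq}}\otimes h\le e^{\lambda_qt}h$. We apply (\ref{duhamel}) to $Y=(\chi h,\,gh)$, where
\[
\dot\chi=\lambda_q\chi+\mu g,\qquad\dot g=\lambda_Gg+\nu\chi+e^{\lambda_qt},\qquad\chi(0)=g(0)=0 .
\]
The solution is non-negative. With $\bar\lambda=\frac12(\lambda_q+\lambda_G)$, $d=\frac12(\lambda_q-\lambda_G)$ and $\kappa^2=d^2+\mu\nu$ we obtain, for all $t\ge0$ and $x\ge x_0$,
\begin{equation}
G\le gh,\quad S\le\chi h,\qquad
g=e^{\bar\lambda t}\,\frac{\sinh\kappa t}{\kappa},\qquad
\chi=\mu\int_0^t\dd t'\,e^{\lambda_q(t-t')}g(t').
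\label{major}
\end{equation}
At $x=x_0$ and with the exact rates, these bounds reproduce $G$ and $S$ through order $t^2$.

To simplify (\ref{major}), use $\sinh\kappa t\le\kappa t\,e^{\kappa^2t^2/6}$. Use also
$\int_0^tt'e^{d(t-t')}\dd t'\le\frac12t^2(1+0.4\,d_+t)$, where $d_+=\max(d,0)$, which is valid for $d_+t\le\frac12$. For $t\le t_0$ this gives $g+\frac49\chi\le t\,e^{\lef t}$ with
\begin{equation}
\lef=\bar\lambda+\tfrac16\kappa^2t_0+\tfrac29\mu\,(1+0.4\,d_+t_0).
\end{equation}
The values are listed in Table~\ref{t1}. By (\ref{weights}),
\begin{equation}
W_SR_S+W_GR_G\le W_G\,h\,\big(t\,e^{\lef t}-s\big),\qquad x\ge x_0 .
\label{gs}
\end{equation}

\begin{table}[ht]\centering
\begin{tabular}{ccc|rrrr|r}
 &$x_0$&$t_0$&$\lambda_q$&$\lambda_G$&$\mu$&$\nu$&$\lef$\\\hline
$T$&0.12&0.15&$-0.96$&$0.63$&2.06&2.10&$0.42$\\
$T$&0.20&0.15&$-1.28$&$-1.29$&1.80&1.49&$-0.81$\\
$T$&0.35&0.25&$-1.79$&$-3.52$&1.45&0.91&$-2.218$\\\hline
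$L$&0.12&0.15&$-0.96$&$0.27$&2.02&1.92&$0.22$\\
$L$&0.20&0.15&$-1.38$&$-1.92$&1.69&1.28&$-1.21$\\
$L$&0.35&0.25&$-2.17$&$-4.73$&1.26&0.70&$-3.02$
\end{tabular}
\caption{The rates (\ref{rates}) at $x_0$, and $\lef$ computed from the listed rates. All entries are rounded upwards.}
\label{t1}
\end{table}

\paragraph{Valence quarks to all orders.}
Since $k_T$ is not log-concave, we work with $\phi$ and write
\begin{equation}
R_V=\int_0^t\dd t'\,e^{t'P_{qq}}\otimes\phi-s\phi .
\label{RV}
\end{equation}
Put $x_*=5/7$ for $T$ and $x_*=0.46$ for $L$. From (\ref{first}), $\phi(x_*)<0$ in both cases, while $\phi_T(0.7)>0$. With primes now denoting $\dd/\dd x$,
\[
\phi_T'/C_F=4-4(1-2x)\Lambda-2\ell-\frac1x-\frac2{1-x},\qquad
\phi_L'/C_F=8(1-2x)\Lambda+4\ell-6 .
\]
We have $(1-2x)\Lambda\ge2(1-2x)^2$ and $-2\ell-1/x\le2\ln2-2$. Also $2/(1-x)+8(1-2x)^2>3.6$, as is seen by replacing the first term by its tangent at $x=0.4$. Hence $\phi_T'<0$ everywhere. For $0.12\le x\le\frac12$, the inequality $\Lambda\le|\ell|$ gives $\phi_L'/C_F\le(4-16x)|\ell|-6<0$. Finally $k_L$ is log-concave, so $\phi_L/k_L$ does not increase. For both polarizations $\phi$ therefore decreases on $[0.12,x_*]$ and is negative above $x_*$.

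\medskip\noindent
{\it Case 1: $\phi(x)<0$ and $x\le0.75$.} Here $\phi/k$ does not increase on $[x,1)$. For $L$ this was just shown. For $T$ we have $x>0.7$ and $k_T'/k_T\le2$, so it is enough that $\phi_T'<2\phi_T$. Indeed
\[
(\phi_T'-2\phi_T)/C_F=-8(1-x)^2\Lambda-4(1-x)\ell+(5-4x)-\frac1x-\frac2{1-x}<2+0.5+2.2-1-6.6<0 .
\]
At $x=0.75$ the ratio $\phi/k$ is $-0.49$ for $T$ and $-3.58$ for $L$. Thus $\lambda=\phi(x)/k(x)$ lies in $(-b,0)$. By (\ref{duhamel}) and concavity,
$V\le k\,e^{\lambda t}=k(1-bs)^{|\lambda|/b}\le k(1+\lambda s)$. Hence $R_V(x)\le0$.

\medskip\noindent
{\it Case 2: $\phi(x)\ge0$ and $x\ge x_0\ge0.12$.} For $x'\ge x$,
\begin{equation}
\phi(x')\le\phi(x)\,\theta(x_*-x')-|\phi(x')|\,\theta(x'-\tfrac34).
\label{step}
\end{equation}
The step function $\theta(x_*-x)$ is log-concave. It satisfies (\ref{scalar}) with the rate
\begin{equation}
\lambda_0=C_F\big[2\ln(1-z_0)-\ln z_0+z_0+\tfrac12\big],\qquad z_0=x_0/x_* .
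\end{equation}

The last term of (\ref{step}) is needed only for $T$ and $x\ge0.35$. To use it we show that the familiar soft gluon form of the evolution kernel is a lower bound on the exact one. Let $P_0$ have the Mellin moments $C_F[\frac32-2\gamma_E-2\ln(N+\frac12)]$. For $z=e^{-\xi}<1$,
\[
P_{qq}(z)-P_0(z)=C_F\sqrt z\left[\frac{\cosh\xi}{\sinh(\xi/2)}-\frac2\xi\right]\ge0 .
\]
The difference has no $\delta(1-z)$ term, because its moments vanish as $N\to\infty$. Expanding the second factor of $e^{tP_0}\otimes e^{t(P_{qq}-P_0)}$ thus gives only non-negative terms. With $\tau=2C_Ft\le\frac23$,
\begin{equation}
e^{tP_{qq}}(z)\ge e^{tP_0}(z)=\frac{e^{(3/4-\gamma_E)\tau}}{\Gamma(\tau)}\sqrt z\;\xi^{\tau-1}\ge\frac{\tau\sqrt z}{1.05},\qquad z\ge0.35 .
\end{equation}
The last step uses $\Gamma(\tau)\le1/\tau$ and $\xi\le1.05$. Elementary integration gives $\int_{3/4}^1|\phi_T|\,\dd x=0.811$. The last term of (\ref{step}) therefore evolves into at most $-\beta t$, with $\beta=2.05\sqrt{x_0}$. For $L$, and for $x_0<0.35$, we drop this term and set $\beta=0$.

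For any rate $\lambda$, convexity gives $e^{\lambda t}\le1+\tilde\lambda t$ on $[0,t_0]$, where $\tilde\lambda=(e^{\lambda t_0}-1)/t_0$. Then (\ref{RV}) and (\ref{step}) yield
\begin{equation}
R_V(x)\le\phi(x)\,w+\tfrac12t^2\big[\phi(x)\tilde\lambda_0-\beta\big].
\label{val}
\end{equation}

\paragraph{Proof of (A).}
Take $t_0=0.25$, and put $c=0.155$ for $T$ and $c=0.25$ for $L$. The rows of Table~\ref{t1} with $x_0=0.35$ give $\lef\le-(1+c)b/2$. For $v=bt/2<\frac12$ we have $e^v\le1+v+0.6v^2$, and so
\[
e^{-cv}+c\,e^v\le(1+c)(1+0.6\,cv^2)\le(1+c)\frac{\sinh v}{v}.
\]
Multiply by $te^{-v}$ and use $s=te^{-v}\sinh v/v$. The result is $te^{\lef t}-s\le-cw$. By (\ref{gs}) and (\ref{weights}),
\begin{equation}
W\cdot R\le W_V\big(R_V-2.24\,c\,h\,w\big),\qquad x\ge0.35 .
\label{final}
\end{equation}
In Case 1 this proves (A).

In Case 2 we divide $[0.35,x_*]$ into the intervals $[x_0,x_1]$ of Table~\ref{t2} and apply (\ref{val}) on each. The bracket in (\ref{val}) is non-positive in every interval, and $1+\tilde\lambda_0/b>0$. Since $t^2/2\ge w/b$ and $\phi$ decreases,
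\[
R_V\le\psi w,\qquad\psi=\phi(x_0)\big(1+\tilde\lambda_0/b\big)-\beta/b .
\]
Table~\ref{t2} shows that $\psi<2.24\,c\,h(x_1)\le2.24\,c\,h(x)$. With (\ref{final}) this completes the proof.

\begin{table}[ht]\centering
\begin{tabular}{cc|rr|rc}
 &$[x_0,x_1]$&$\phi(x_0)$&$\lambda_0$&$\psi$&$2.24\,c\,h(x_1)$\\\hline
$T$&$[0.35,0.40]$&0.747&$0.48$&$0.531$&0.534\\
$T$&$[0.40,0.45]$&0.718&$0$&$0.380$&0.429\\
$T$&$[0.45,0.55]$&0.698&$-0.52$&$0.251$&0.285\\
$T$&$[0.55,5/7]$&0.610&$-1.87$&$-0.024$&$>0$\\\hline
$L$&$[0.35,0.40]$&1.276&$-1.76$&$0.803$&0.915\\
$L$&$[0.40,0.46]$&0.684&$-3.41$&$0.275$&0.665
\end{tabular}
\caption{The possible gain of valence quarks, $\psi$, compared with the net loss from gluons and sea. The last column is rounded downwards, the others upwards.}
\label{t2}
\end{table}

\paragraph{Proof of (B).}
Put $s_T=s/2$ and $s_L=s$. Up to the factor $\NN$ (and $\LL$ for $T$), the integrand of $\bar\sigma$ is
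$W_Vk+s_{T,L}(W_V\phi+W_Gh)$. It is non-negative for $x\le0.75$, because $\phi/k>-b$ there. By (A) we need only consider $0.12\le x\le0.35$, where $\phi>0$.

Take $t_0=0.15$. The function $w/t^2=b\int_0^1(1-z)e^{-btz}\dd z$ decreases with $t$, so $0.521\le t^2/w\le0.627$. Since $te^{\lef t}-s\le w+\tilde\lambda_{\rm eff}t^2$, Eqs.~(\ref{gs}) and (\ref{val}) give
\begin{equation}
W\cdot R\le w\,\big(C\,W_Gh+B\,W_V\phi\big).
\label{small}
\end{equation}
Here $C$ and $B$ are the upper bounds on $1+\tilde\lambda_{\rm eff}t^2/w$ and $1+\tilde\lambda_0t^2/(2w)$ listed in Table~\ref{t3}. In (\ref{pdf}) the factor $w$ turns into $s_{T,L}\,\omega_{T,L}$, where
\begin{equation}
\omega_T=\frac{2\,[bs+(1-bs)\ln(1-bs)]}{(bs)^2}-1,\qquad\omega_L=-\frac{\ln(1-bs)}{bs}-1 .
\end{equation}
Using $W_G\le\frac{11}4W_V$, we conclude that
\begin{equation}
\Delta\le A\,\omega(s)\,\bar\sigma
\label{omega}
\end{equation}
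for any constant $A\le\min(B,C)$ such that
\[
\tfrac{11}4(C-A)\,\frac hk+(B-A)\,\frac\phi k\le\frac{A}{s_{T,L}} .
\]
On each interval of Table~\ref{t3}, $h/k$ is largest at $x_0$, since $xh$ decreases and $xk$ increases. Also $\phi/k\le\phi(x_0)/\min k$. The listed values of $A$ satisfy the condition at $s=0.114$, and hence at all smaller $s$. The functions $\omega$ increase with $s$, so $\omega_T\le0.190$ and $\omega_L\le0.315$. This gives (\ref{B}). At larger $Q^2$, Eq.~(\ref{omega}) gives stronger limits.

\begin{table}[ht]\centering
\begin{tabular}{cc|ccc|rc|c}
 &$[x_0,x_1]$&$\lambda_0$&$C$&$B$&$h/k$&$\phi/k$&$A$\\\hline
$T$&$[0.12,0.20]$&2.78&1.28&2.09&12.21&2.50&0.90\\
$T$&$[0.20,0.35]$&1.87&0.61&1.68&6.97&2.01&0.39\\\hline
$L$&$[0.12,0.20]$&2.01&1.15&1.74&25.79&7.66&1.09\\
$L$&$[0.20,0.35]$&0.84&0.43&1.29&8.47&4.35&0.43
\end{tabular}
\caption{Upper bounds used in the proof of (B), and the resulting constants $A$.}
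\label{t3}
\end{table}

\paragraph{Consequences for the H1 data.}
In the bins $0.35<x<0.55$ and $0.55<x<0.75$, adding the leading logarithms of all higher orders reduces the prediction of \cite{CCST}. Wherever that prediction is below the data, the gap becomes wider. In these bins the leading logarithms thus give no support to the expectation that JETVIP should lie above the 3-jet mode of NLOJET++.

In the bin $0.12<x<0.35$, where the gap is most pronounced, the resummation can help, but only within the limits (\ref{B}). These limits refer to the leading logarithmic part $\bar\sigma$ of the fixed order result. They are set by the lowest $x$ and $Q^2$ in the bin.

The bounds do not cover subleading logarithms, power corrections in $Q^2/E_T^2$, quark masses or the hadronic part of the photon, and we have made no new numerical comparison with the data. With $\LL\simeq3$--$4$ in the lowest bin of $Q^2$ and $E_T$, the subleading terms need not be small. They include the second integral in (\ref{match}), which at order $\alpha\as^4$ contains the NLO correction to the scattering of gluons from the photon. That term is absent from NLOJET++, and its highest logarithm can be computed from (\ref{first}) and an NLO parton cross section, without any resummation.

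In summary, we have determined the sign of the complete leading logarithmic correction beyond order $\alpha\as^3$ for $0.35\le x_\gamma\le0.75$, and limited it from above down to $x_\gamma=0.12$, independently of the proton PDF. For $x_\gamma\ge0.35$ the correction is negative. If the resolved virtual photon is to explain the remaining excess of the H1 data there, it must do so through terms beyond the leading logarithms.

\section*{Appendix}

For $\DD f=[1/(1-z)]_+\otimes f$ one has
\[
\DD f=\Lambda f+\int_x^1\dd x'\,\frac{f(x')-f(x)}{x'-x}.
\]
With $\EE={\rm Li}_2(1-x)+\ell^2/2$ this gives
\[
\DD1=\Lambda,\qquad\DD\ell=\ell\Lambda+\EE,\qquad
\DD\Lambda=\Lambda^2-\frac{\pi^2}6-\EE\equiv Z,\qquad\DD(xf)=x\,\DD f+\int_x^1f\,\dd x' .
\]
We also use $z^m\otimes x^n=(x^n-x^m)/(m-n)$, its derivative in $n$, and their limits at $m=n$. For the valence component of (\ref{F2}) one finds
\begin{align*}
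P_{qq}\otimes\phi_T&=C_F^2\big[4k_TZ+(1-2x)(4\ell\Lambda+4\EE+\tfrac12\ell^2)+(8x-2)\Lambda+(5x-2)\ell+\tfrac{11}4-\tfrac x2\big],\\
P_{qq}\otimes\phi_L&=C_F^2\big[4k_LZ+4x(4\ell\Lambda+4\EE+\tfrac12\ell^2)+8(1-x)\Lambda+(6-8x)\ell+x-1\big].
\end{align*}
Let $\hat h=h/C_F$ and $I_m=z^m\otimes\hat h$. The rates (\ref{rates}) are
\begin{align*}
\lambda_q&=C_F\big[(2\DD\hat h-I_0-I_1)/\hat h+\tfrac32\big],&\mu&=n_f(I_0-2I_1+2I_2)/\hat h,\\
\lambda_G&=6(\DD\hat h+I_{-1}-2I_0+I_1-I_2)/\hat h+b,&\nu&=C_F(2I_{-1}-2I_0+I_1)/\hat h .
\end{align*}
For the transverse photon
\begin{align*}
\DD\hat h&=\Lambda\hat h+2(1+x)\EE+\big(\tfrac4{3x}-2x\big)\ell-\tfrac{11}3+\tfrac53x+2x^2,\\
I_{-1}&=-\big(\tfrac4{3x}+2+x\big)\ell-\tfrac{22}{9x}+1+x+\tfrac49x^2,\\
I_0&=\tfrac4{3x}-5+3x+\tfrac23x^2-(1+2x)\ell-\ell^2,\\
I_1&=\tfrac2{3x}+3-5x+\tfrac43x^2+(2+x)\ell-x\ell^2,\\
I_2&=\tfrac4{9x}+1+x-\tfrac{22}9x^2+\big(1+2x+\tfrac43x^2\big)\ell,
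\end{align*}
and for the longitudinal photon
\begin{align*}
\DD\hat h&=\Lambda\hat h-4x\EE+\big(\tfrac4{3x}+4x\big)\ell+\tfrac{16}3-\tfrac43x-4x^2,\\
I_{-1}&=\big(2x-\tfrac4{3x}\big)\ell-\tfrac{19}{9x}+4-x-\tfrac89x^2,\\
I_0&=\tfrac4{3x}+4-4x-\tfrac43x^2+4(1+x)\ell,\\
I_1&=\tfrac2{3x}-4+6x-\tfrac83x^2+2x\ell^2,\\
I_2&=\tfrac4{9x}-2-4x+\tfrac{50}9x^2-\big(4x+\tfrac83x^2\big)\ell .
\end{align*}
At $x=0.12$, $0.20$ and $0.35$ one has $\EE=3.49785$, $2.36994$ and $1.35715$. The values behind Table~\ref{t1} are:
\begin{center}
\begin{tabular}{cc|cccccc}
 &$x$&$\hat h$&$\DD\hat h$&$I_{-1}$&$I_0$&$I_1$&$I_2$\\\hline
$T$&0.12&7.2225&$-4.2620$&8.8095&4.6143&2.9403&2.1187\\
$T$&0.20&3.5507&$-2.7290$&3.2659&1.9563&1.3278&0.9854\\
$T$&0.35&1.4617&$-1.5337$&0.8867&0.6238&0.4653&0.3642\\\hline
$L$&0.12&8.1672&$-4.8668$&9.3242&5.1131&3.3161&2.4028\\
$L$&0.20&4.0609&$-3.3768$&3.2947&2.0880&1.4628&1.1037\\
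$L$&0.35&1.6059&$-1.9983$&0.7738&0.5772&0.4496&0.3631
\end{tabular}
\end{center}

\end{document}
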